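# EF1 and fractionally Pareto-optimal chore division: polynomial for any fixed number of agent types, PPAD-complete in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garg, Murhekar and Qin showed that an EF1 and fractionally Pareto-optimal (fPO) allocation of indivisible chores can be found in strongly polynomial time for three agents. We prove this for any number of agents having any fixed number of distinct cost functions, with arbitrary entitlements. We also determine the complexity of the unrestricted problem: it is PPAD-complete. It remains PPAD-hard when the costs are polynomially bounded integers and EF1 is relaxed by a factor $n^{1/400}$.

## 1. Introduction

There are $n$ agents and $m$ indivisible chores. Agent $i$ has a rational cost $c_{ij}\ge 0$ for chore $j$, and $c_i(S)=\sum_{j\in S}c_{ij}$. Agents with the same cost function have the same *type*. Put
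$$\hat c_i(S)=c_i(S)-\max_{j\in S}c_{ij},\qquad \hat c_i(\emptyset)=0 .$$
An allocation $X=(X_1,\dots,X_n)$ is a partition of the chores. It is

- **$\alpha$-EF1** if $\hat c_i(X_i)\le \alpha\, c_i(X_h)$ for all $i,h$, and **EF1** if this holds with $\alpha=1$;
- **WEF1**, for given entitlements $b_i>0$, if $\hat c_i(X_i)/b_i\le c_i(X_h)/b_h$ for all $i,h$;
- **PO** if no allocation Pareto dominates it, and **fPO** if no fractional allocation does.

### Previous results

Garg, Murhekar and Qin [1] gave strongly polynomial algorithms for EF1+fPO with three agents and with two agent types. They left existence and computation open in general. The best results now known are the following.

- WEF1+fPO can be computed in polynomial time for three agent types, and for two types of chores (Garg, Murhekar and Qin [2]).
- EF1+fPO can be computed in polynomial time for bivalued costs [3, 4].
- WEF1+fPO allocations always exist, and a WEF1+PO allocation can be computed in polynomial time when the number of *agents* is constant (Mahara [5]).
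- WEF1+fPO can be computed in polynomial time when $m-n$ is bounded by a constant (Teh [6]).

To my knowledge, no polynomial algorithm was known for four agent types, even for EF1+PO. Nor was any hardness result known for finding an EF1+fPO allocation of additive chores. See [7] for a recent account.

### New results

**Theorem 1.** Consider $n$ agents of $k$ types with arbitrary entitlements, and let $\sigma=\max(m-n,0)$. A WEF1 and fPO allocation can be computed with
$$\binom{\sigma+k-1}{k-1}\cdot \mathrm{poly}(n,m)$$
arithmetic operations on numbers of polynomial size. In particular, the algorithm is strongly polynomial for every fixed $k$.

The binomial coefficient is at most $\min\{(\sigma+1)^{k-1},k^\sigma\}$. So Theorem 1 contains both EF1 theorems of [1], the three-type theorem of [2] and the bounded-surplus theorem of [6]. It extends the algorithmic theorem of [5] from constantly many agents to constantly many types, and from PO to fPO.

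**Theorem 2.** Finding an EF1 and fPO allocation is PPAD-complete, and so is finding a WEF1 and fPO allocation. It is PPAD-hard even to find an $n^{1/400}$-EF1 and fPO allocation. This holds on instances where $m\le 2n$, all costs are positive integers at most $n^4$, and each agent has at most six distinct cost values.

Thus, unless PPAD is solvable in polynomial time, the general problem has no polynomial algorithm, no pseudo-polynomial algorithm and no polynomial-time constant-factor approximation. The hardness proof uses fPO, the efficiency notion of [1]. It does not settle the complexity of the weaker requirement EF1+PO.

### Ideas taken from earlier work

Section 3 follows Mahara's plan [5]: apply a fixed-point argument to welfare weights, then round on a forest. He credits the first step to Igarashi and Meunier. We use one weight per type, and need a rounding rule that works for groups of agents. Within a type we use the weighted picking sequence and the integral analysis of Wu, Zhang and Zhou [8], together with an interlacing property like that in the two-type argument of [1]. The link between fPO and minimum-product assignments with prescribed bundle sizes appears in [6].

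Section 4 reduces from Pure-Circuit [9]. Our "workers" play a role similar to the interpolating agents of Tröbst and Vazirani [10]. The cyclic arrangement in Lemma 8 is inspired by reductions for relative approximate Nash equilibria [11].

We use the following standard fact (see [5, Section 2]).

**Fact 3.** An allocation $X$ is fPO if and only if there are weights $w_i>0$ such that $w_ic_{ij}\le w_hc_{hj}$ for all $i,h$ and all $j\in X_i$.

Such weights can be found by linear programming.

## 2. Preprocessing for the upper bounds

Set aside every chore that has cost zero for some agent, and give it to such an agent $i$ at the end. This leaves $\hat c_i(X_i)$ unchanged, makes no bundle cheaper for anyone, and preserves the condition in Fact 3. So we may assume that all costs are positive and that $m\ge1$.

After multiplying by a common denominator, all costs and entitlements are integers in $[1,C]$. The algorithm of Theorem 1 is invariant under this scaling and need not perform it.

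Write $c_{tj}$ for the costs of type $t\in[k]$, and $n_t$ for its number of agents.

## 3. The algorithm and membership in PPAD

### 3.1 Splitting chores within a type

Fix a type $t$. List all pairs $(i,r)$, where $i$ has type $t$ and $r=0,1,2,\dots$, in nondecreasing order of their *time* $r/b_i$. Break ties by $i$. Let $\nu(x)$ be the number of pairs with time at most $x$.

Given a set $S$ of chores, sort their costs as $a_1\ge a_2\ge\cdots$, and put $a_\ell=0$ for $\ell>|S|$. The *split* of $S$ gives the $\ell$-th chore to the agent in the $\ell$-th pair. Define
$$U_t(S)=\int_0^\infty a_{\nu(x)}\,dx .$$
If $x_\ell$ is the time of the $\ell$-th pair, then $U_t(S)=\sum_{\ell\le|S|}a_\ell(x_{\ell+1}-x_\ell)$. So the split and $U_t$ are computable in strongly polynomial time.

**Lemma 4.** The function $U_t$ is monotone and $U_t(\emptyset)=0$. Let $X_i$ be the bundle of agent $i$ in the split of $S$, and let $S'\subseteq S$ satisfy $|S\setminus S'|\le1$. Then
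$$\hat c_t(X_i)/b_i\ \le\ U_t(S')\ \le\ U_t(S)\ \le\ c_t(X_i)/b_i .$$

*Proof.* The sorted costs $a'_\ell$ of $S'$ satisfy $a_{\ell+1}\le a'_\ell\le a_\ell$. This gives the middle inequality and monotonicity.

Let $\ell(r)$ be the position of $(i,r)$ in the list. For $x\in[r/b_i,(r+1)/b_i)$ we have $\ell(r)\le\nu(x)<\ell(r+1)$. Hence
$$a_{\ell(r+1)}\le a_{\nu(x)+1}\le a'_{\nu(x)}\qquad\text{and}\qquad a_{\nu(x)}\le a_{\ell(r)} .$$
Integrate over this interval and sum over $r$. The outer inequalities follow, since $c_t(X_i)=\sum_{r\ge0}a_{\ell(r)}$ and $\hat c_t(X_i)=\sum_{r\ge1}a_{\ell(r)}$. ∎

### 3.2 Canonical assignments

An *assignment* is a partition $S=(S_1,\dots,S_k)$ of the chores among the types. We identify it with the edge set $\{(t,j):j\in S_t\}$. Its *profile* is $(|S_1|,\dots,|S_k|)$. Its *split* is the allocation obtained by splitting each $S_t$.

Number the edges by $e(t,j)=(t-1)m+j$. Call $S$ *canonical* if it lexicographically minimizes
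$$\Big(\prod_{(t,j)\in S}c_{tj},\ \ \sum_{(t,j)\in S}2^{-e(t,j)}\Big)$$
among assignments with its profile. Distinct assignments have distinct second coordinates, so each profile has exactly one canonical assignment.

**Lemma 5.** The canonical assignment with a given profile $q$ can be computed in strongly polynomial time, and its split is fPO.

*Proof.* Make $q_t$ copies of type $t$. We need a minimum-weight perfect matching with weights in the lexicographically ordered abelian group $(\mathbb Q_{>0},\times)\times(\mathbb Q,+)$. It is found by $m$ shortest augmenting path computations using Bellman–Ford. Every intermediate value is the weight of a walk of polynomial length, so it has polynomial size.

For fPO, form a digraph on the types. For each $j\in S_t$ and $s\ne t$, add an arc $t\to s$ of length $\log(c_{sj}/c_{tj})$. Moving chores around a negative simple cycle would preserve the profile and lower the product. So there is no negative cycle.

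Let $y_t$ be the minimum length of a possibly empty walk starting at $t$. Then $y_t\le \log(c_{sj}/c_{tj})+y_s$ for all $j\in S_t$. Giving each agent of type $t$ the weight $\exp(y_t)$ satisfies Fact 3. ∎

We now express the tie-breaking rule as a perturbation. Put
$$\eta=\frac1{10mC^{m+2}},\qquad \gamma=\eta^{km+1},\qquad \delta=\frac{\gamma}{4m},\qquad \tilde c_{tj}=c_{tj}\big(1+\eta^{e(t,j)}\big),$$
and let $\tilde\Pi(S)=\prod_{(t,j)\in S}\tilde c_{tj}$.

**Lemma 6.** If $S$ is canonical and $S'\ne S$ has the same profile, then $\tilde\Pi(S')\ge(1+\gamma)\tilde\Pi(S)$.

*Proof.* Since $\eta\le1/10$, we have $\prod_{e>e_0}(1+\eta^e)\le1+2\eta^{e_0+1}$ for every $e_0\ge0$.

Suppose the unperturbed products differ. They are integers at most $C^m$, so
$$\frac{\tilde\Pi(S')}{\tilde\Pi(S)}\ge\frac{1+C^{-m}}{1+2\eta}\ge\frac{1+10\eta}{1+2\eta}\ge1+\eta\ge 1+\gamma .$$
Otherwise, the edge with the smallest number $e_0$ in the symmetric difference belongs to $S'$. The ratio is then at least
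$$\frac{1+\eta^{e_0}}{1+2\eta^{e_0+1}}\ge1+\eta^{e_0+1}\ge1+\gamma.\qquad∎$$

### 3.3 Some canonical assignment is fair

**Proposition 7.** There is a canonical assignment whose split is WEF1.

*Proof.* **A Sperner labelling.** Let $Q=2Ck(1+1/\delta)$, which is an integer. Take the standard Kuhn triangulation of the simplex with vertex set $\{w\in\mathbb Z_{\ge0}^k:\sum_tw_t=Q\}$. Two vertices of one cell differ by at most $1$ in each coordinate.

For a vertex $w$, let $S(w)$ assign each chore $j$ to the type minimizing $w_t\tilde c_{tj}$, with ties broken by index. The *score* of type $t$ is
$$\phi_t(w)=w_t\,U_t(S_t(w)).$$
Label $w$ by a type of minimum score. Break ties in favour of larger $w_t$, and then by index.

If $w$ has label $t$, then $w_t\ge Q/(2Ck)$. To see this, suppose not, and take $s$ with $w_s\ge Q/k$. Then $w_t\tilde c_{tj}<Q/k\le w_s\tilde c_{sj}$ for all $j$. So $S_s(w)=\emptyset$ and $\phi_s(w)=0$, and the rule prefers $s$ to $t$, a contradiction.

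In particular, the labelling satisfies Sperner's boundary condition. Take any cell with vertices $w^1,\dots,w^k$ such that $w^t$ has label $t$. All coordinates of these vertices are at least $Q/(2Ck)-1=1/\delta$. Therefore
$$w^r_t\le(1+\delta)\,w^{r'}_t\qquad\text{for all }r,r',t. \tag{1}$$
Let $L=\max_t\phi_t(w^t)$, and let $w$ be a vertex $w^t$ attaining this maximum. The label of $w$ has minimum score, so
$$w_t\,U_t(S_t(w))\ge L\qquad\text{for all }t. \tag{2}$$

**A forest.** Let $G$ be the bipartite graph $S(w^1)\cup\dots\cup S(w^k)$ on types and chores. By (1),
$$w_t\tilde c_{tj}\le(1+\delta)^2\,w_s\tilde c_{sj}\qquad\text{for all }(t,j)\in G\text{ and all }s. \tag{3}$$
Let $S\subseteq G$ be an assignment, and let $S^*$ be the canonical assignment with the same profile. Multiply (3) over all chores, taking $s$ to be the owner of the chore in $S^*$. The weights cancel, and we get
$$\tilde\Pi(S)\le(1+\delta)^{2m}\,\tilde\Pi(S^*)<(1+\gamma)\,\tilde\Pi(S^*).$$
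By Lemma 6, $S=S^*$. So *every assignment contained in $G$ is canonical*.

It follows that $G$ is a forest. Indeed, the two perfect matchings of a cycle, both extended by $S(w)$ on the remaining chores, would be distinct canonical assignments with the same profile.

Root each component of $G$ at a type. Let $Z_t$ be the set of chores whose only neighbour is $t$. Then $Z_t\subseteq S_t(w^t)$, so (1) and monotonicity give
$$w_t\,U_t(Z_t)\le(1+\delta)\,\phi_t(w^t)\le(1+\delta)L. \tag{4}$$

**Rounding.** Start with $S=S(w)$ and process the types in order of increasing depth. When processing $t$, repeat the following step as long as possible. If $S_t$ contains a non-leaf child $j$ of $t$ with $w_tU_t(S_t\setminus\{j\})\ge L$, move $j$ to one of the children of $j$.

Throughout, $S\subseteq G$, so $S$ is canonical. By (2) and monotonicity, $w_tU_t(S_t)\ge L$ always holds for every $t$. Once $t$ has been processed, $S_t$ never changes.

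At the end, each $S_t$ has a subset $S'$, omitting at most one chore, with $w_tU_t(S')\le(1+\delta)L$:

- If $S_t$ still contains a non-leaf child $j$ of $t$, take $S'=S_t\setminus\{j\}$.
- Otherwise remove the parent of $t$, if it lies in $S_t$. What remains is contained in $Z_t$, and (4) applies.

Let $X$ be the split of $S$. By Lemma 4, every agent $i$ of type $t$ satisfies
$$w_t\,\hat c_t(X_i)/b_i\le(1+\delta)L\qquad\text{and}\qquad w_t\,c_t(X_i)/b_i\ge L .$$
Let $h$ be any agent, of type $s$. By (3), $w_sc_s(X_h)\le(1+\delta)^2(1+\eta)\,w_tc_t(X_h)$. Since $\delta\le\eta$, these inequalities combine to
$$b_h\,\hat c_t(X_i)\le(1+\eta)^4\,b_i\,c_t(X_h).$$
So the integer $b_h\hat c_t(X_i)-b_ic_t(X_h)$ is at most $5\eta mC^2<1$. It is therefore at most $0$, and $X$ is WEF1. ∎

### 3.4 Proof of Theorem 1

If $m<n$, choose any profile with $q_t\le n_t$ for all $t$. The split of its canonical assignment gives each agent at most one chore, so it is WEF1. It is fPO by Lemma 5.

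If $m\ge n$, a WEF1 allocation has no empty bundle. Otherwise some agent would hold two chores and would violate WEF1 towards the empty bundle. So the assignment in Proposition 7 has $q_t\ge n_t$ for all $t$.

There are $\binom{m-n+k-1}{k-1}$ such profiles. For each one, compute the canonical assignment, split it, and test WEF1. Some test succeeds by Proposition 7, and the resulting allocation is fPO by Lemma 5. ∎

### 3.5 Membership in PPAD

The following problem is in PPAD: find a fully labelled cell of the Kuhn triangulation, given the dimension in unary, the grid size in binary, and a polynomial-time Sperner labelling [12; 13, Section 2].

In Proposition 7, the number $Q$ and the costs $\tilde c_{tj}$ have polynomially many bits, even for $k=n$. The labelling is computable in polynomial time. The proof converts *any* fully labelled cell into a WEF1 and fPO allocation in polynomial time. Both properties can be verified in polynomial time. This proves the membership claims of Theorem 2.

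## 4. PPAD-hardness

The notation of this section is independent of Section 3.

An instance of **Pure-Circuit** consists of variables and gates, and every variable is the output of exactly one gate. The task is to give each variable a value in $\{0,1,\bot\}$ so that all gates are satisfied.

- A **NOR** gate has two inputs and one output. If both inputs are $0$, the output is $1$. If some input is $1$, the output is $0$.
- A **PURIFY** gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

Deligkas, Fearnley, Hollender and Melissourgos [9] proved that this problem is PPAD-complete. We reduce it first to a problem about prices, and then to chore division.

### 4.1 Balance systems

A *balance system* has a set $V$ of $d\ge10^6$ nodes. Put
$$K=d^{12},\qquad R=K^6=d^{72}.$$
Each node has between one and four *terms*. A term $\tau$ consists of one or two pairs $(u,\lambda)$ with $u\in V$ and $\lambda\in\{1,K,K^3,K^5\}$. For $p\in\mathbb R_{>0}^V$ define
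$$\tau(p)=\min_{(u,\lambda)\in\tau}\lambda p_u,\qquad f_v(p)=\max_{\tau\text{ a term of }v}\tau(p).$$
Call $v$ *live* if $p_v>1/R$. A *solution* is a rational vector $p\in[1/R,1]^V$ with $\max_vp_v=1$ such that
$$f_u(p)<K\,f_v(p)\qquad\text{for every node }u\text{ and every live node }v. \tag{5}$$

**Lemma 8.** Pure-Circuit reduces in polynomial time to solving a balance system.

*Proof.* By taking disjoint copies, assume the circuit has at least $10^6$ variables. Create a *unit* for each variable, and two extra units for each PURIFY gate. Each unit $i$ gets a set $I_i$ of input units and an exponent $\kappa_i\in\{3,5\}$, as follows.

- For a NOR gate with inputs $h,h'$ and output $i$, put $I_i=\{h,h'\}$ and $\kappa_i=3$.
- For a PURIFY gate with input $h$ and outputs $i,j$, call the extra units $i',j'$. Put $I_{i'}=I_{j'}=\{h\}$, $I_i=\{i'\}$ and $I_j=\{j'\}$. Put $\kappa_{j'}=5$ and $\kappa_{i'}=\kappa_i=\kappa_j=3$.

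Number all the units cyclically in any order. The set $V$ has two nodes $i^+,i^-$ for each unit $i$. Write
$$P_i=\max(p_{i^+},p_{i^-}),\qquad z_i=\max_{h\in I_i}p_{h^+},$$
and define
$$f_{i^+}=P_{i-1},\qquad f_{i^-}=\min\big(KP_{i-1},\ K^{\kappa_i}z_i\big).$$
Distributing the minimum over the maxima shows that each function is a maximum of at most four terms.

Let $p$ be a solution. Some $P_i$ equals $1$, so some $f_u$ equals $1$. By (5), every live node $v$ has $f_v>1/K$.

Both nodes of unit $i$ have $f\le KP_{i-1}$. So if unit $i$ contains a live node, then $P_{i-1}>K^{-2}$, and unit $i-1$ contains a live node too. Going around the cycle gives $P_i>K^{-2}$ for every $i$.

Give unit $i$ the value $1$ if $p_{i^+}>K^{-2}$, the value $0$ if $p_{i^+}=K^{-6}$, and the value $\bot$ otherwise. Two rules follow.

(a) *If $z_i\ge K^{1-\kappa_i}$, then $i$ has value $0$.* In this case $f_{i^-}=KP_{i-1}=Kf_{i^+}$, so $i^+$ is not live by (5).

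(b) *If $z_i\le K^{-1-\kappa_i}$, then $i$ has value $1$.* In this case $f_{i^-}\le1/K$, so $i^-$ is not live. Hence $p_{i^+}=P_i>K^{-2}$.

For either exponent, a unit therefore has value $0$ if some input has value $1$, and value $1$ if all inputs have value $0$. So the NOR gates are satisfied, and a PURIFY gate copies an input in $\{0,1\}$ to both outputs.

Finally, consider a PURIFY gate with arbitrary input $h$. If $p_{h^+}\le K^{-4}$, then $i'$ has value $1$ by (b), so $i$ has value $0$. If $p_{h^+}\ge K^{-4}$, then $j'$ has value $0$ by (a), so $j$ has value $1$. So at least one output is in $\{0,1\}$. ∎

### 4.2 The chore instance

Each node $v$ of a balance system will become a class of chores with a price $p_v$. The main device is an agent called a *follower*. She is forced to hold exactly one very costly chore of some class $u$, which fixes her weight at $p_u$. Then fPO decides from the ratio $p_u/p_v$ whether she also takes one particular small chore of class $v$. In this way $p_u$ controls the workload in class $v$, with no effect on the workload in class $u$.

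Fix a balance system and put
$$M=R^3,\qquad H=R^5,\qquad B=R^{11}.$$

**Small chores.** Class $v$ has one *base chore*. For each term $\tau$ of $v$ and each $\theta\in\{1,d,d^2,\dots,H\}$, it also has $\theta$ chores *labelled* $(\tau,\theta)$. All these chores are *small*. There are at most $d(1+8H)\le9dH$ small chores in total.

**Followers.** For each chore $j$ labelled $(\tau,\theta)$ and each pair $(u,\lambda)\in\tau$, create one agent. She is a *$u$-follower*, and $j$ is her *own chore*. Let $F_u$ be the number of $u$-followers, and let $F=\sum_uF_u$.

**Big chores.** Class $u$ has $F_u+1$ identical *big* chores.

**Workers.** For each ordered pair $u\ne v$ and each $s\in\{1,d,\dots,R\}$, create $d+1$ *workers of kind $(u,v,s)$*. The number of workers is $W=73(d+1)d(d-1)\le73d^3$.

**Costs.** Every agent $g$ has a *rate* $r_g(v)$ for each class $v$. A worker of kind $(u,v,s)$ has rate $1$ for $u$, rate $s$ for $v$, and rate $R$ for every other class. A follower has rate $H$ for every class.

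The *default cost* to $g$ of a chore of class $v$ is $r_g(v)$ if the chore is small, and $B\,r_g(v)$ if it is big. All costs are default costs, with two exceptions for each follower. If she was created for the label $(\tau,\theta)$ and the pair $(u,\lambda)$, then

- each big chore of class $u$ costs her $B$;
- her own chore costs her $M\lambda/\theta$, which lies in $[R^{-2},R^4]$.

Both exceptional costs are below the default.

**Size.** We have $n=F+W$ and
$$H\le n\le18dH+73d^3\le d^{362}.$$
So the construction is polynomial, and $n^{1/400}\le d$. There are at most $F+d$ small chores and exactly $F+d$ big chores, so $m\le2n$. Each agent has at most six distinct costs.

Multiplying all costs by $R^2$ makes them positive integers at most $R^{18}\le n^4$. This affects neither fairness nor fPO, so we analyse the unscaled costs. Theorem 2 now follows from Section 3.5, Lemma 8 and the next lemma.

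**Lemma 9.** From any $d$-EF1 and fPO allocation $X$ of this instance, a solution of the balance system can be computed in polynomial time.

### 4.3 Proof of Lemma 9

Compute weights $w_g>0$ as in Fact 3. Call $w_gc_{gj}$ the *bid* of $g$ for $j$, and call the lowest bid the *price* of $j$. Every chore is held by a lowest bidder.

Let $p_v$ be the price of the base chore of class $v$. Scale the weights so that $\max_vp_v=1$, and fix $v^*$ with $p_{v^*}=1$. We show that $p$ is a solution.

By the definition of $p_v$,
$$w_g\,r_g(v)\ge p_v\qquad\text{for all }g,v. \tag{6}$$
No cost exceeds its default. So small chores of class $v$ have price at most $p_v$, and big ones have price at most $Bp_v$. Together with (6), this gives:

> $(\ast)$ If $g$ holds a chore of class $v$ at its default cost, then $w_gr_g(v)=p_v$.

By (6) and $(\ast)$, a worker $g$ holds chores only from classes that maximize $p_v/r_g(v)$.

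**Step 1: $p_v\ge1/R$ for all $v$.** Let $g$ hold the base chore of class $v$. Her rates are within a factor $R$ of each other. So $p_v=w_gr_g(v)\ge w_gr_g(v^*)/R\ge1/R$.

**Step 2: nobody holds two big chores.** There are $F+d<n$ big chores, so some agent holds none. That agent's bundle costs anyone at most $9dH^2$. An agent $g$ with two big chores would have $\hat c_g(X_g)\ge B>d\cdot9dH^2$, contradicting $d$-EF1.

**Step 3: a $u$-follower $g$ has $w_g\ge p_u$, and holds at most her own chore and one big chore of class $u$.** Class $u$ has $F_u+1$ big chores. By Step 2, one of them is held by an agent who is not a $u$-follower, and so at its default cost. By $(\ast)$, these identical chores all have price exactly $Bp_u$. Since $g$ bids $w_gB$ for them, $w_g\ge p_u$.

For every class $v$ we now have $w_gr_g(v)\ge H/R>1\ge p_v$. By $(\ast)$, $g$ holds nothing at its default cost. With Step 2, this proves the claim.

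**Step 4: a lower bound on workloads.** Let $\ell_v$ be the number of small chores of class $v$ held by workers. For a term $\tau$ of $v$, put
$$y_\tau=M\,\tau(p)/p_v .$$
By Step 1, $R^2\le y_\tau\le H$.

Consider a chore labelled $(\tau,\theta)$. By Step 3, its follower $g$ for the pair $(u,\lambda)$ bids
$$w_g\,\frac{M\lambda}{\theta}\ \ge\ \frac{M\lambda p_u}{\theta}\ \ge\ p_v\,\frac{y_\tau}{\theta}. \tag{7}$$
If $\theta<y_\tau$, these bids exceed $p_v$. So none of its followers holds the chore, and by Step 3 a worker does.

Take a term attaining $f_v(p)$, and the power $\theta$ of $d$ with $y_\tau/d\le\theta<y_\tau$. There are $\theta$ chores with this label. Hence
$$\ell_v\ \ge\ \frac{M f_v(p)}{d\,p_v}\ \ge\ \frac{R^2}{d}. \tag{8}$$

**Step 5: an upper bound on workloads.** By (8), some worker $g$ holds at least $R^2/(dW)\ge dR+2$ small chores. So $\hat c_g(X_g)>dR$. A small chore costs her at most $R$. By $d$-EF1, *every agent holds a big chore or at least two small chores*.

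By Step 3, every $u$-follower therefore holds a big chore of class $u$. Her bid for it equals its price $Bp_u$, so her weight is exactly $p_u$.

Thus (7) holds with equality for a pair $(u,\lambda)$ attaining the minimum in $\tau(p)$. If $\theta>y_\tau$, that follower bids less than $p_v$, and by (6) no worker holds the chore. The powers of $d$ that are at most $y_\tau$ sum to at most $2y_\tau$. Counting the base chore as well,
$$\ell_v\ \le\ 1+\sum_{\tau\text{ a term of }v}2y_\tau\ \le\ \frac{9Mf_v(p)}{p_v}. \tag{9}$$

**Step 6: comparing live classes.** We claim that
$$p_u\ell_u\le4d^3W\,p_v\ell_v\qquad\text{for all live }u,v. \tag{10}$$

The followers hold $F$ big chores, so the workers hold exactly $d$. Each kind has $d+1$ workers. So each kind has a *representative* who holds only small chores, and by Step 5 she holds at least two.

For live $v$, let $a_v$ be the representative of some kind $(v,v',R)$. Her rate is $1$ for $v$ and $R$ for all other classes. Since $p_v>1/R$, she holds only chores of class $v$, and hence at most $\ell_v$ chores.

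Inequality (10) is trivial for $u=v$, so let $u\ne v$. We choose a representative $g$ who holds only chores of class $u$ and satisfies
$$r_g(v)/r_g(u)\le d\,p_v/p_u .$$

- If $p_v\ge p_u$, use kind $(u,v,s)$, where $s$ is the smallest power of $d$ strictly above $p_v/p_u$. Since $u$ is live, $s\le R$. We have $p_u>p_v/s$ and $p_u>1/R$.
- If $p_v<p_u$, use kind $(v,u,s)$, where $s$ is the largest power of $d$ strictly below $p_u/p_v$. Then $1\le s<R$ and $p_u/s>p_v>1/R$.

In both cases $u$ is the unique class $x$ maximizing $p_x/r_g(x)$. The bound on $r_g(v)/r_g(u)$ follows from the choice of $s$.

Let $g$ hold $q\ge2$ chores. Applying $d$-EF1 from $g$ towards $a_v$ gives $(q-1)r_g(u)\le d\,r_g(v)\ell_v$. Hence
$$q\le2(q-1)\le2d^2\,(p_v/p_u)\,\ell_v .$$
Now let $h$ be any worker, and suppose she holds $q'$ small chores of class $u$. Applying $d$-EF1 from $h$ towards $g$ gives
$$(q'-1)\,r_h(u)\le\hat c_h(X_h)\le d\,q\,r_h(u),$$
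so $q'\le2dq$. Summing over all workers gives $\ell_u\le2dWq$, which proves (10).

**Step 7: conclusion.** Suppose $u$ is not live, so that $p_u=1/R$. If a worker holds $q'$ small chores of class $u$, then $d$-EF1 towards $a_{v^*}$ gives $q'-1\le dR\,\ell_{v^*}$. Summing over all workers gives
$$p_u\ell_u\le2dW\,p_{v^*}\ell_{v^*} .$$
Combining this with (10), we have for every node $u$ and every live node $v$,
$$p_u\ell_u\le8d^4W^2\,p_v\ell_v .$$
By (8) and (9),
$$f_u(p)\le\frac{d\,p_u\ell_u}{M}\le72\,d^5W^2f_v(p)\le72\cdot73^2\,d^{11}f_v(p)<K f_v(p),$$
because $72\cdot73^2<10^6\le d$. This is (5). Together with Step 1, it shows that $p$ is a solution. This proves Lemma 9 and Theorem 2. ∎

**Remark.** Theorem 1 gives polynomial time when either $k$ or $m-n$ is constant. In contrast, for every fixed $\varepsilon>0$, finding an EF1 and fPO allocation is PPAD-hard when both are at most $n^\varepsilon$.

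To see this, fix a class $u$. Add polynomially many identical $u$-followers who have no own chore, and one more big chore of class $u$ for each of them. This adds at most one type and leaves $m-n$ unchanged. The proof of Lemma 9 applies without change.

## References

1. J. Garg, A. Murhekar, J. Qin. New algorithms for the fair and efficient allocation of indivisible chores. IJCAI 2023. arXiv:2212.02440.
2. J. Garg, A. Murhekar, J. Qin. Weighted EF1 and PO allocations with few types of agents or chores. IJCAI 2024. arXiv:2402.17173.
3. J. Garg, A. Murhekar, J. Qin. Fair and efficient allocations of chores under bivalued preferences. AAAI 2022.
4. S. Ebadian, D. Peters, N. Shah. How to fairly allocate easy and difficult chores. AAMAS 2022.
5. R. Mahara. Existence of fair and efficient allocation of indivisible chores. SODA 2026. arXiv:2507.09544.
6. N. Teh. Computing fair and efficient indivisible chore allocations with bounded surplus. arXiv:2612.00556.
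7. A. Murhekar. A polynomial-time algorithm for constant-factor EFX allocations of chores. arXiv:2611.21387.
8. X. Wu, C. Zhang, S. Zhou. Weighted EF1 allocations for indivisible chores. EC 2023.
9. A. Deligkas, J. Fearnley, A. Hollender, T. Melissourgos. Pure-Circuit: Tight inapproximability for PPAD. arXiv:2209.15149. Preliminary version in FOCS 2022.
10. T. Tröbst, V. Vazirani. Cardinal-utility matching markets: The quest for envy-freeness, Pareto-optimality, and efficient computability. arXiv:2402.08851.
11. A. Rubinstein. Inapproximability of Nash equilibrium. SIAM J. Comput. 47(3), 2018.
12. C. Papadimitriou. On the complexity of the parity argument and other inefficient proofs of existence. J. Comput. Syst. Sci. 48(3), 1994.
13. K. Etessami, M. Yannakakis. On the complexity of Nash equilibria and other fixed points. SIAM J. Comput. 39(6), 2010.
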